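# Backtracking on random $k$-SAT: hints and subcriticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** DPLL algorithms combine a branching rule with Unit Clause Propagation and backtracking. On random $k$-SAT, each classical rule has a clause density below which, with probability bounded away from zero, no backtracking is needed. It has been predicted since 2001 that the running time is exponential at every higher density. We prove this prediction for the ordered and unit clause rules for all $k\ge3$, and for the generalised unit clause rule for $k=3$. For $k=3$ the thresholds are $8/3$ and $3.003\ldots$, whereas the published lower bounds start at $2.78$ and $3.1$. We also show that for large $k$, above density $(1+\varepsilon)2^{k-1}\ln^2k/k$, a clause learning solver with fixed polarities takes exponential time however it selects variables, learns and restarts. The reason is that a small fraction of correct values makes propagation subcritical, after which short resolution proofs derive nothing that propagation misses. [MSC: 68Q87, 60C05, 03F20]

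## 1. Introduction

### 1.1. Motivation and contributions

Most complete satisfiability solvers descend from the DPLL procedure [19]. It guesses the value of a variable, follows the consequences by Unit Clause Propagation, and takes the guess back if it leads to a contradiction. On a random formula the first descent of this search is well understood. As long as an assignment creates fewer than one unit clause on average, propagation is a subcritical branching process. For each classical branching rule this holds throughout the descent up to an explicit clause density. Below that density the descent succeeds with probability bounded away from zero [1, 12, 20].

Just above that density the first descent fails, although the formula is still satisfiable. How much further does backtracking get? Cocco and Monasson [14] predicted that the running time becomes exponential at once. Achlioptas, Beame and Molloy [2] proved exponential bounds at higher densities and left the gap open. The difficulty is that a solver which backtracks may inspect the whole formula, so the branch on which it ends cannot be followed by deferred decisions.

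In this paper we close the gap. Our starting point is an idea from the analysis of Warning Propagation by Cooley, Lee and Ravelomanana [18]. Once the cascade caused by a single change is subcritical, bounded-depth propagation accounts for almost everything, and a marking process confines the effect of a few exceptional sites. We show that subcriticality can be enforced at little cost, and that it limits all short resolution proofs as well as further propagation. Consequently, subexponential backtracking is worth no more than being told the values of $o(n)$ variables in advance. This also yields lower bounds for solvers whose choice of variables is unrestricted.

### 1.2. Random formula model

Fix $k\ge3$ and $r>0$. The formula $\Phi$ has $m=\lfloor rn\rfloor$ independent clauses over $x_1,\dots,x_n$, each a uniformly random $k$-tuple of literals on distinct variables. We write w.h.p. for "with probability tending to one as $n\to\infty$".

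A partial assignment is a consistent set of literals. Under a partial assignment, a *$j$-clause* is a clause with no true literal and exactly $j$ unassigned ones. A $1$-clause is a *unit clause* and a $0$-clause is a *conflict*. We let $C_j$ be the number of $j$-clauses, and if $t$ variables are assigned we put
$$\rho_j=C_j/(n-t).$$
*Propagation* repeatedly satisfies the first unit clause.

### 1.3. Backtracking

The *search tree* has the empty assignment as its root. At a node $\pi$ the branching rule proposes an unassigned literal $y$. The two children are obtained from $\pi\cup\{y\}$ and $\pi\cup\{\neg y\}$ by propagation. A node containing a conflict is a leaf, and all other nodes are *live*. Passing to the second child is a *reversal*. DPLL searches the tree depth first, until it reaches a complete satisfying assignment or exhausts the tree.

The classical rules are as follows.

- ORDERED proposes $x_i$ for the least unassigned $i$.
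- UC proposes a uniformly random unassigned literal.
- GUC proposes a random unassigned literal of a random shortest unsatisfied clause. If no such clause remains, it acts as UC.

All three are *myopic* in the sense of Definition 2.2.

To describe clause learning solvers we only need their final state. An *$M$-trail* is an ordering $y_1,\dots,y_n$ of a satisfying assignment in which each literal is labelled a *decision* or *implied*. For each implied $y_i$ we require that
$$\Phi\wedge y_1\wedge\dots\wedge y_{i-1}\wedge\neg y_i$$
has a resolution refutation of size at most $M$. Learned clauses are derived by resolution [9]. Hence a conflict-driven solver that halts within $N$ steps produces either a refutation of size $Nn^{O(1)}$ or an $Nn^{O(1)}$-trail, whatever its policies for learning, deletion, backjumping and restarts.

### 1.4. Main results

Let
$$r_k=\frac{2^{k-1}}{k}\left(\frac{k-1}{k-2}\right)^{k-2},$$
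so that $r_3=8/3$ and $r_4=9/2$. Let $r_G=3.003\ldots$ be the root greater than $2/3$ of $3r-2\ln(3r/2)=6$.

**Theorem 1.1.** *Suppose that $k\ge3$, $r>r_k$ and the rule is ORDERED or UC, or that $k=3$, $r>r_G$ and the rule is GUC. Then there is $\xi>0$ such that w.h.p. DPLL visits at least $e^{\xi n}$ nodes.*

These densities are best possible. Below them the first descent succeeds with probability bounded away from zero, by Chao and Franco [12] for UC (and by symmetry for ORDERED), and by Frieze and Suen [20] for GUC.

Theorem 1.1 follows from a general criterion. Informally, a rule *jams* if its first descent reaches $\rho_2=1$ while $\rho_3>2/3$. This is the condition for crossing the line $\rho_2=1$ with positive speed. The formal statement is Definition 2.3.

**Theorem 1.2.** *If a myopic rule jams at density $r$, then there is $\xi>0$ such that w.h.p. DPLL visits at least $e^{\xi n}$ nodes.*

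The next result covers clause learning.

**Theorem 1.3.** *Let $\varphi$ be a complete assignment chosen independently of $\Phi$.*

1. *If $k\ge3$ and $r>r_k$, then for some $\xi>0$, w.h.p. there is no $e^{\xi n}$-trail in which every decision gives the first unassigned variable its value in $\varphi$.*
2. *If $\varepsilon>0$, $k\ge k_0(\varepsilon)$ and $r\ge(1+\varepsilon)2^{k-1}\ln^2k/k$, then for some $\xi>0$, w.h.p. there is no $e^{\xi n}$-trail whose decisions all belong to $\varphi$.*

Part 2 applies, for example, to a solver that selects variables by conflict activity and always decides "false". Recall that $\Phi$ is satisfiable w.h.p. up to density $2^k\ln2-O(k)$ [6].

**Theorem 1.4.** *Let $k,r$ be as in Theorem 1.3(2). Suppose that DPLL selects variables by an arbitrary procedure with access to $\Phi$ and to the search so far, and then proposes a value by tossing a fair coin. Then for some $\xi>0$, w.h.p. it visits at least $e^{\xi n}$ nodes.*

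### 1.5. Discussion and related work

Achlioptas, Beame and Molloy [2] proved exponential bounds for ORDERED on 3-SAT from density $3.81$. In [3] they did so from $7.5$ for $k=4$ and from $\frac{11}{4}2^k/k$ for $k\ge5$; by comparison $r_k\sim\frac e2\,2^k/k$. The best published bounds for $k=3$ that we know of are $2.78$ for ORDERED and $3.1$ for GUC, due to Achlioptas and Menchaca-Mendez [5]. Connamacher [17] obtained exact thresholds for XORSAT and related problems.

The proofs in [2, 3, 5] show that the first descent enters an unsatisfiable mixture of clauses. To reach $8/3$ in this way one would need the conjecture that, for each $\Delta>2/3$, a mixture of $\Delta n$ 3-clauses and slightly fewer than $n$ 2-clauses is unsatisfiable (see [2, 4]). The replica calculation of Monasson and Zecchina [21] suggests a constant slightly above $2/3$. Our proof does not depend on this constant. There is one difference in scope: the earlier bounds permit an arbitrary rule after the first backtrack, whereas in Theorem 1.1 the algorithm keeps its rule.

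The algorithms of Theorem 1.4 are the "drunk" algorithms of Alekhnovich, Hirsch and Itsykson [8], without pure literal elimination. Their lower bounds concern specially constructed formulas. We know of no earlier bound on satisfiable random $k$-SAT that allows arbitrary variable selection. For comparison, Coja-Oghlan's algorithm [15] succeeds up to $(1-o(1))2^k\ln k/k$, low-degree algorithms fail at a constant multiple of this density [11], and Walksat fails at a constant multiple of $2^k\ln^2k/k$ [16].

Several tools are borrowed. The card description of myopic rules and the differential equations come from [1, 7]. The width method is due to Chvátal and Szemerédi [13] and Ben-Sasson and Wigderson [10]. The observation that a sparse formula with few pure literals consists mostly of long implication paths is from [2]. From [18] we take the subcriticality principle and the marking process, but we do not apply its theorem. The main new ingredient is Lemma 3.1.

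### 1.6. Proof outline

Suppose that a solver has found a solution $\sigma$, and walk down its final branch. Whenever some literal of $\sigma$ would trigger a cascade of size at least $d$, reveal it as a *hint*. At most $n/d$ hints are needed, and they keep all implication paths short. Resolution then needs exponential size to deduce any further literal. So if the solver was fast, propagation from the hints predicts each of its reversals.

There are only $e^{O(n\ln d/d)}$ sets of hints. It therefore suffices to fix one, and to show that the resulting process without backtracking succeeds with probability at most $e^{-cn}$, where $c$ does not depend on $d$. For myopic rules, a marking process shows that the hints have little effect while $\rho_2<1$. The process thus reaches the critical line, where it fails. For Theorems 1.3(2) and 1.4 a first moment calculation replaces this last step.

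### 1.7. Paper overview

Section 2 contains the formal definitions. In Section 3 we state the lemma on hints and introduce the hinted run. Section 4 collects estimates on runs. We prove the lemma on hints in Section 5 and treat the critical line in Section 6. The theorems are proved in Section 7.

## 2. Prerequisites

### 2.1. Propagation and resolution

If $\pi$ is contained in a satisfying assignment $\sigma$, we write $\operatorname{cl}(\pi)$ for the result of propagation from $\pi$. It is contained in $\sigma$ and does not depend on the order of propagation. The map $\operatorname{cl}$ is monotone and idempotent. A 2-clause $a\vee b$ gives the *implications* $\neg a\to b$ and $\neg b\to a$.

Restricting a formula does not increase the size of its shortest resolution refutation. An exhausted subtree of the search tree with $N$ nodes yields a refutation of size $O(nN)$ of $\Phi$ together with the assumptions at its root. We also use two published results.

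**Fact 2.1.**

1. [13] *For all $k\ge3$ and $r>0$ there is $\xi>0$ such that w.h.p. $\Phi$ has no resolution refutation of size at most $e^{\xi n}$.*
2. [10] *Consider a formula on $n$ variables with clauses of length at most $k$. If every refutation contains a clause with at least $w\ge k$ literals, then every refutation has size $\exp(\Omega((w-k)^2/n))$.*

By the first part, we need only consider searches that find a solution. Polynomial factors will be absorbed by decreasing $\xi$.

### 2.2. Cards, rules and runs

For probability estimates we replace $\Phi$ by an $m\times k$ array of independent uniform literals, called *cards*. With probability bounded away from zero no clause repeats a variable, and conditioning on this event recovers the original model. Thus w.h.p. statements transfer. In deterministic arguments we assume that no clause repeats a variable.

Cards of assigned variables are face up and all other cards are face down.

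**Definition 2.2.** A rule is *myopic* if at each node it proceeds as follows, using only the face-up cards, the decisions on the current branch, and an independent random seed attached to the node.

1. It selects an unassigned variable, either by naming it or by pointing at a face-down card of an unsatisfied clause.
2. All cards of this variable are turned up, and the rule proposes a value.

We require that if it points into a $j$-clause with $j\ge3$, then its proposal makes that card true.

**Definition 2.3.** Let $0<s_0<1$. Continuous functions $a_2,a_3$ on $[0,s_0]$ form a *trajectory* of a rule if for all $s<s_0$ and $\nu>0$ there is $\varepsilon>0$ such that the following holds w.h.p. Every live node with $t\le sn$ assigned variables and at most $\varepsilon n$ reversals satisfies $|\rho_j-a_j(t/n)|\le\nu$ for $j=2,3$.

The rule *jams* if it has a trajectory with
$$a_2<1\text{ on }[0,s_0),\qquad a_2(s_0)=1,\qquad a_3(s_0)>2/3.$$

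We will see in Section 7.3 that the usual differential equations provide trajectories.

**Definition 2.4.** A *run* assigns the variables irrevocably in steps $t=0,\dots,n-1$. Each step selects a variable by naming it or pointing at a face-down card, turns up its cards, and gives it a value. Choices depend only on cards already turned and on randomness independent of $\Phi$.

If $C_1>0$ the step is *forced*: it points at the face-down card of the first unit clause and makes it true. All other steps are *free*. A run continues after a conflict, and it *succeeds* if it never meets one.

## 3. An alternative process

### 3.1. Hints

The following lemma is the basis of all four theorems.

**Lemma 3.1.** *For all $k\ge3$ and $r,\zeta>0$ there is $\xi>0$ such that w.h.p. $\Phi$ has the following property. For every satisfying assignment $\sigma$ and every chain $\pi_0\subseteq\pi_1\subseteq\dots\subseteq\sigma$, there is $S\subseteq\sigma$ with $|S|\le\zeta n$ such that for all $i$ and all literals $y$,*
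$$\Phi\wedge\pi_i\wedge y\text{ has a refutation of size at most }e^{\xi n}\quad\Longrightarrow\quad\neg y\in\operatorname{cl}(\pi_i\cup S).$$

We prove it in Section 5. Note that the number of possible sets $S$ is at most
$$(2e/\zeta)^{\zeta n}.\tag{3.1}$$
For any given $c>0$, this is below $e^{cn/2}$ once $\zeta$ is small.

### 3.2. The hinted run

Fix a myopic rule and a consistent set $S$ of literals. The *hinted run* maintains its own assignment $\omega$ together with a node $\pi\subseteq\omega$ of the search tree, initially the root.

In round $0$ it goes through $S$, setting each literal whose variable is still unassigned and propagating after each one. In every later round it consults the rule at $\pi$.

- If the selected variable is assigned in $\omega$, then $\pi$ moves to the child that agrees with $\omega$.
- Otherwise the run makes the same selection as a free step, adopts the proposed value and propagates. Then $\pi$ moves to its first child.

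After a conflict, the run discards $\pi$ and continues as ORDERED.

Before any conflict, $\omega$ has no unit clause at the end of a round. So propagation on the branch stays inside $\omega$ and uses only cards that the run has turned. Hence this is a run in the sense of Definition 2.4, and $\pi$ is live.

**Corollary 3.2.** *For every $\zeta>0$ there is $\xi>0$ such that w.h.p. the following holds. If DPLL finds a solution within $e^{\xi n}$ nodes, then some hinted run with $|S|\le\zeta n$ succeeds.*

*Proof.* Apply Lemma 3.1 to the solution $\sigma$ and the nodes $\pi_0,\pi_1,\dots$ of the final branch. We claim that round $i$ ends with $\pi=\pi_i$ and $\omega=\operatorname{cl}(\pi_i\cup S)\subseteq\sigma$. This holds for $i=0$.

If the variable selected at $\pi_i$ is assigned in $\omega$, then it has its value in $\sigma$, so $\pi$ moves to $\pi_{i+1}$. Otherwise Lemma 3.1 shows that the proposal has no short refutation. It was therefore not reversed and belongs to $\sigma$. In both cases the induction continues. ∎

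## 4. Preliminary results

Fix $\gamma>0$, put $K=1+kr/\gamma$, and consider only times $t\le(1-\gamma)n$. Below, $\theta$ is a small constant and $n$ is large. Implicit constants may depend on parameters chosen before $\theta$, but not on $\theta$, $S$ or $n$.

Given the history of a run, the face-down cards are independent and uniform on the $2(n-t)$ unassigned literals. Indeed, all that a step reveals about a card that stays face down is that it avoids the selected variable. So the number $N_t$ of cards turned in step $t$ is conditionally dominated by $1+\operatorname{Bin}(km,1/(\gamma n))$.

A *counter* is an adapted process $X$ with $|X(t+1)-X(t)|\le N_t$. Examples are $C_0,\dots,C_k$. The *drift* of $X$ is the conditional expectation of its increment, and has absolute value at most $K$.

A step is *blind* if its value is chosen without looking at the newly turned cards, except possibly the one pointed at. With $\rho_{k+1}=0$, put
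$$h_j=\tfrac{j+1}{2}\rho_{j+1}-j\rho_j.$$

**Claim 4.1.** *In a blind step, the clauses not pointed at contribute $h_j+O(1/n)$ to the drift of $C_j$. In particular, in a forced step this drift is $h_j-\mathbf 1\{j=1\}+O(1/n)$. In any free step with $\rho_2\ge0.9$, the drift of $C_1$ is at least $1/4$.*

*Proof.* In a blind step each other face-down card independently becomes true, or false, with probability $1/(2(n-t))$ each. Two given cards are both turned with probability $O(n^{-2})$. This gives the first two statements.

In a free step $C_1=0$. Let $x$ be the selected variable. Among the 2-clauses not pointed at, count those whose only turned card is $x$, and those whose only turned card is $\neg x$. Both counts are positive with probability $(1-e^{-\rho_2})^2+o(1)>1/4$. In that case either value creates a unit clause. ∎

Given a fixed finite list of counters including $C_0,\dots,C_k$, call a run *$\theta$-typical* if, over every interval of times up to $(1-\gamma)n$, the change of each counter differs from the sum of its drifts by at most $\theta n$. In such a run
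$$|X(t')-X(t)|\le K|t'-t|+\theta n.\tag{4.1}$$

**Claim 4.2.** *For every $\theta>0$ there is $c>0$, independent of the run, such that the run is $\theta$-typical with probability at least $1-e^{-cn}$.*

*Proof.* By the domination of $N_t$, each centred increment $D$ satisfies $\mathbb E[e^{uD}\mid\text{history}]\le e^{O(u^2)}$ for $|u|\le1$. Apply Markov's inequality with $u$ a small multiple of $\pm\theta$, and take a union bound over intervals and counters. ∎

We need a version of the differential equations method that tolerates exceptional steps. Let $g_1\ge0$ and $g_2,\dots,g_k$ be Lipschitz functions of $(t/n,C_2/n,\dots,C_k/n)$. Regard $\rho_j$ and $h_j$, for $j\ge2$, as functions of the same arguments. A free step is *regular* if the drift of $C_j$ is within $\theta$ of $g_j$ for all $j\ge1$. Consider the system
$$c_j'=h_j+f\,(g_j-h_j)\quad(2\le j\le k),\qquad f=\frac{1-\rho_2}{1-\rho_2+g_1},\tag{4.2}$$
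with $c_k(0)=r$ and $c_j(0)=0$ for $j<k$.

**Lemma 4.3.** *Suppose that (4.2) has a solution on $[0,s]$, where $s\le1-\gamma$, along which $\rho_2<1$. Let $\theta$ be small enough. In a $\theta$-typical run, every $t\le sn$ preceded by at most $3\theta n$ irregular free steps satisfies*
$$C_j(t)=n\,c_j(t/n)+O(\theta n)\qquad(2\le j\le k).$$

*Proof.* Put $e(t)=\max_{j\ge2}|C_j(t)/n-c_j(t/n)|$ and $R(t)=\theta n+\sum_{i<t}e(i)$. By induction we may assume that before time $t$ the error $e$ is below a constant small enough to keep $\rho_2$ bounded away from $1$.

Then $C_1$ has negative drift in forced steps. Looking back to the last time at which $C_1=0$, we find $C_1(i)=O(\theta n)$ for all $i\le t$.

Let $I_i$ indicate that step $i$ is free, and evaluate all functions below on the solution at time $i/n$. For every $t'\le t$, typicality gives
$$C_1(t')=\sum_{i<t'}(I_i-f)(1-\rho_2+g_1)+O(R(t')),$$
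$$C_j(t')-C_j(0)=\sum_{i<t'}\big(h_j+I_i(g_j-h_j)\big)+O(R(t')).$$
The partial sums in the first line are therefore $O(R(t))$. The ratio $(g_j-h_j)/(1-\rho_2+g_1)$ is Lipschitz along the solution. Summation by parts thus allows us to replace $I_i$ by $f$ in the second line, at a cost of $O(R(t))$.

Hence $ne(t)=O(R(t))$. Gronwall's inequality gives $e(t)=O(\theta)$, which also completes the induction. ∎

## 5. Subcriticality: Proof of Lemma 3.1

Put $d=\lceil2/\zeta\rceil$ and $\delta=1/(48d)$.

### 5.1. Sparsity

For a set $V$ of variables, let $X(V)$ be the sum over all clauses of $(q-1)_+$, where $q$ is the number of cards of the clause whose variable lies in $V$. Let $Z$ be the union of all sets $V$ with $|V|\le1/\delta$ and $X(V)\ge|V|$.

**Claim 5.1.** *There is $\kappa>0$ such that w.h.p. $|Z|\le\zeta n/2$, and every non-empty $V$ disjoint from $Z$ with $|V|\le\kappa n$ satisfies*
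$$X(V)\le(1+2\delta)|V|-1.\tag{5.1}$$

*Proof.* If $|V|=v$, independence of the clauses gives
$$\mathbb E\,(n/v)^{X(V)}\le(1+2^kv/n)^m\le e^{2^krv}.$$
Put $B=e^{1+2^kr}$. The expected number of $v$-sets with $X(V)\ge u$ is then at most $B^v(v/n)^{u-v}$.

Taking $u=v$ shows that $\mathbb E|Z|=O(1)$. Now take $u=(1+\delta)v$ and choose $\kappa$ with $B\kappa^\delta\le1/2$. The sum of the bounds over $v\le\kappa n$ tends to zero, which gives (5.1) for $|V|>1/\delta$. For smaller sets (5.1) follows from the definition of $Z$. ∎

The rest of the proof is deterministic and assumes the conclusion of Claim 5.1.

### 5.2. Choosing the hints

Start with $S$ equal to the restriction of $\sigma$ to $Z$. For $i=0,1,\dots$ in turn, repeatedly add to $S$ a literal $z\in\sigma$ with
$$|\operatorname{cl}(\pi_i\cup S\cup\{z\})|\ge|\operatorname{cl}(\pi_i\cup S)|+d,$$
until there is none. Let $\omega_i$ be the value of $\operatorname{cl}(\pi_i\cup S)$ at the end of stage $i$. The closures never shrink, so at most $n/d$ literals are added in total. The final set therefore has $|S|\le\zeta n$.

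Fix $i$, and let $G$ be $\Phi$ restricted by $\omega_i$. All clauses of $G$ have length at least two, and no variable of $Z$ occurs in $G$.

**Claim 5.2.** *Every walk along implications of $G$ has fewer than $2d$ arcs.*

*Proof.* A literal that is true under $\sigma$ implies only true literals. So a walk consists of false literals followed by true ones.

Suppose that it contains $d$ consecutive true literals. If they are distinct, the first of them could have been added to $S$. Otherwise they contain a directed cycle on a set $V$ of at most $d$ variables. Its arcs come from distinct clauses, since each of these clauses has exactly one true literal. Then $X(V)\ge|V|$ and $V\subseteq Z$, which is impossible.

The false part of the walk is handled by reversing and negating it. ∎

### 5.3. Pure variables

A variable is *pure* in a formula if it occurs there with exactly one sign.

**Claim 5.3.** *Every subformula $H\subseteq G$ with $1\le h\le\kappa n/k$ clauses has at least $1+h/(10d)$ pure variables.*

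*Proof.* Let $H$ have $v$ variables, of which $p$ are pure. Let its clause–variable incidence graph have $\ell$ edges. By (5.1), $\ell-h\le(1+2\delta)v-1$, and so
$$\sum_{\text{vertices}}(\deg-2)=2(\ell-h-v)\le4\delta v-2.$$
Vertices of degree one are pure variables. Hence $\sum(\deg-2)_+\le p+4\delta v-2$.

Call a vertex *plain* if it is a 2-clause, or a variable occurring exactly once with each sign. Every other vertex has degree at least three or is a pure variable. The total degree of the non-plain vertices is therefore at most
$$3(p+4\delta v-2)+2p=5p+12\delta v-6.$$

A cycle of plain vertices would give a closed implication walk, contrary to Claim 5.2. So the edges split into paths, possibly closed, with plain interior and non-plain ends. The interior clauses of such a path form an implication walk, so the path has at most $4d$ edges. It follows that
$$\ell\le2d(5p+12\delta v-6)\le2d(5p-6)+\ell/2,$$
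where we used $v\le\ell$. Since $\ell\ge2h$, the claim follows. ∎

### 5.4. Final steps

*Proof of Lemma 3.1.* Let $y$ be a literal whose variable is unassigned in $\omega_i$, and consider a refutation of $G\wedge y$. For a clause $A$ of this refutation, let $\mu(A)$ be the least size of a subformula $H\subseteq G$ such that $H\wedge y$ implies $A$. Initial clauses have $\mu\le1$, and $\mu$ is subadditive under resolution.

Let $H$ attain $\mu(A)$. We claim that every pure variable of $H$, other than the variable of $y$, occurs in $A$. Take a clause of $H$ containing such a variable. By minimality, some assignment satisfies $y$ and the rest of $H$ while falsifying $A$. If the variable did not occur in $A$, we could give it its pure value and so satisfy $H\wedge y$ while still falsifying $A$.

Put $L=\kappa n/k$. By Claim 5.3, a clause with $1\le\mu(A)\le L$ has at least $\mu(A)/(10d)$ literals. In particular the empty clause has $\mu>L$. The first clause of the refutation with $\mu>L/2$ has $\mu\le L$, and hence at least $L/(20d)$ literals. By Fact 2.1(2), the refutation has size greater than $e^{\xi n}$ for some $\xi=\xi(k,r,\zeta)>0$.

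By restriction, the same bound holds for $\Phi\wedge\pi_i\wedge y$. Thus if this formula has a refutation of size at most $e^{\xi n}$, the variable of $y$ is assigned in $\omega_i\subseteq\sigma$. Since $y\notin\sigma$, we obtain $\neg y\in\omega_i\subseteq\operatorname{cl}(\pi_i\cup S)$. ∎

## 6. Supercriticality: Runs that reach the critical line

We next show that no choice of free steps rescues a run that approaches $\rho_2=1$ with too many 3-clauses.

**Proposition 6.1.** *For every $0<\gamma<1/3$ there is $\eta>0$ such that the following holds for large $n$. If an $\eta$-typical run satisfies*
$$|\rho_2(t_0)-1|\le\eta,\qquad\rho_3(t_0)\ge2/3+\gamma$$
*at some time $t_0\le(1-3\gamma)n$, then it does not succeed.*

*Proof.* Here implicit constants depend only on $k,r,\gamma$. Choose $\beta$ small in terms of these, and then $\eta$ small in terms of $\beta$. Suppose that $C_0=0$ throughout.

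We first show that
$$C_1(t)=O(\sqrt\eta\,n)\qquad\text{for all }t\le(1-2\gamma)n.\tag{6.1}$$
By (4.1), during the $\lceil\sqrt\eta\,n\rceil$ steps following $t$ we have $C_1\ge Q:=C_1(t)-O(\sqrt\eta\,n)$. If $Q>0$ these steps are all forced, and by Claim 4.1 the drifts of $C_0$ add up to at least $\sqrt\eta\,Q/2-O(1)$. By typicality this sum is at most $\eta n$, which proves (6.1).

For $t_0\le t\le t_0+2\beta n$ we have $\rho_1=O(\beta)$, $\rho_2=1+O(\beta)$ and $\rho_3\ge2/3+\gamma-O(\beta)$. Consider
$$Y(t)=C_2(t)-(n-t)+4K\,C_1(t).$$
In a forced step its drift is
$$\tfrac32\rho_3-2\rho_2+1+4K(\rho_2-\rho_1-1)+o(1)\ge\tfrac32\gamma-O(\beta)\ge\gamma.$$
In a free step its drift is at least $-K+1+K=1$, by Claim 4.1. Therefore $Y(t)\ge\gamma(t-t_0)-O(\eta n)$.

Together with (6.1), this gives $\rho_2\ge1+\gamma\beta/2$ for $t_0+\beta n\le t\le t_0+2\beta n$. Throughout this interval $C_1$ has drift at least $\gamma\beta/4$, in forced and free steps alike. It thus reaches $\gamma\beta^2n/4-O(\eta n)$, contradicting (6.1). ∎

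## 7. Applying subcriticality: Proofs of the main theorems

### 7.1. The marking process

The hinted run knows more than the branch that it follows. We show that this advantage stays small while propagation is subcritical.

At the start of each round, let the *marked* variables be exactly those assigned in $\omega$ but not in $\pi$. A unit clause is marked if it contains a card of a marked variable. A step is *early* if it sets a hint in round $0$, or is forced by a marked unit clause. The variable assigned in an early step is also called early, and is marked for the rest of the round.

Let $E(t)$ be the number of early steps before time $t$, and let $T(t)$ be the number of cards turned in them. Let $U(t)$ be the number of marked unit clauses created before time $t$. We freeze these quantities after a conflict, and add $T$ and $U$ to the list of counters.

**Proposition 7.1.** *Fix $\gamma,\eta>0$. Suppose that a hinted run with $|S|\le\theta n$ is $\theta$-typical and succeeds. Let $t\le(1-\gamma)n$, and suppose that $\rho_2(i)\le1-\eta$ for all $i<t$. Then some live node with $O(\theta n)$ reversals has between $t-O(\theta n)$ and $t$ assigned variables, and its clause counts are within $O(\theta n)$ of the $C_j(t)$.*

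*Proof.* A variable assigned in a step that is not early belongs to $\pi$ at the end of that round. This is clear for the free step. For a forced step it follows by induction, because all other cards of the unit clause are unmarked. Consequently all marked variables are early. Reversals occur only at marked variables, so their number is at most $E$.

Every early forced step uses up a marked unit clause. Hence $E(i)\le\theta n+U(i)$. By typicality we also have $T(i)\le KE(i)+\theta n$.

We now bound the drift of $U$. An early step is blind and creates at most $\rho_2+O(1/n)$ unit clauses in expectation. In any other step, a new marked unit clause must be one of the at most $T(i)$ clauses that already contain a card of an early variable.

Such a unit clause cannot be the clause pointed at. If the step is forced, or if that clause has length at least three under $\pi$, it becomes satisfied. If it has length two under $\pi$ and contains a marked card, it has no face-down card after the step. Every other clause has a card turned with probability at most $k/(\gamma n)$.

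Thus for every $t'\le t$,
$$E(t')\le O(\theta n)+(1-\eta)E(t')+\frac{kK}{\gamma n}\sum_{i<t'}E(i).$$
Gronwall's inequality gives $E(t),T(t)=O(\theta n)$.

Let $t_1$ be the start of the round containing step $t$, and let $\pi$ be the node at the start of that round. If it is round $0$, then $t=E(t)$. Otherwise all steps of the round after the first are forced, and before time $t$ they give $C_1$ drift at most $-\eta+o(1)$. Since $C_1(t_1)=0$ and $C_1(t)\ge0$, in either case $t-t_1=O(\theta n)$.

At time $t_1$, the assignments $\omega$ and $\pi$ differ in at most $E(t)$ variables, which occur in at most $T(t)$ clauses. The proposition follows from (4.1). ∎

### 7.2. Proof of Theorem 1.2

Choose $\gamma$ with $s_0\le1-3\gamma$ and $a_3(s_0)>2/3+3\gamma$. Let $\eta_0$ be given by Proposition 6.1. Choose $s_1<s_0$ with
$$a_2(s_1)>1-\eta_0/2,\qquad a_3(s_1)>2/3+2\gamma,$$
and define $\eta>0$ by $\max_{[0,s_1]}a_2=1-2\eta$. Put $\nu=\min\{\eta,\eta_0,\gamma\}/4$, and take $\varepsilon$ from Definition 2.3 for $s_1$ and $\nu$. Let $\theta$ be small in terms of all these constants.

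By Claim 4.2 and (3.1), there is $0<\zeta\le\theta$ such that w.h.p. every hinted run with $|S|\le\zeta n$ is $\theta$-typical. Assume this, as well as the event in Definition 2.3. By Corollary 3.2 it suffices to show that none of these runs succeeds.

Suppose that one does. Let $t$ be the first time at which $\rho_2>1-\eta$, or $\lfloor s_1n\rfloor$ if that is earlier. The node supplied by Proposition 7.1 has at most $\varepsilon n$ reversals, so it follows the trajectory. By the choice of $\theta$ and uniform continuity,
$$|\rho_j(t)-a_j(t/n)|\le2\nu\qquad(j=2,3).$$
In particular $\rho_2(t)\le1-\eta$, and so $t=\lfloor s_1n\rfloor$. But then Proposition 6.1 applies at time $t$, a contradiction. ∎

### 7.3. Proof of Theorem 1.1

For a set $J$ of at most $\varepsilon n$ times, consider the run that follows the rule but reverses the free steps in $J$. Every live node with at most $\varepsilon n$ reversals lies on such a run. Given $\theta$, Claim 4.2 and a union bound show that for small $\varepsilon\le\theta$, w.h.p. all these runs are $\theta$-typical. Hence, for any rule whose unreversed free steps are regular for large $n$, Lemma 4.3 shows that $a_j(s)=c_j(s)/(1-s)$ is a trajectory.

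For ORDERED and UC we have $g_1=\rho_2$ and $g_j=h_j$ for $j\ge2$. The solution of (4.2) is $c_j(s)=r\binom kj(1-s)^j(s/2)^{k-j}$. Therefore
$$a_2(s)=r\binom k2(1-s)\left(\frac s2\right)^{k-2},\qquad\frac{a_3(s)}{a_2(s)}=\frac23\cdot\frac{(k-2)(1-s)}{s}.\tag{7.1}$$
The function $a_2$ increases until $s=(k-2)/(k-1)$, where it equals $r/r_k$. Before that point $a_3/a_2>2/3$. So these rules jam when $r>r_k$.

For GUC with $k=3$, take $g_1=\rho_2$, $g_2=h_2-1$ and $g_3=h_3$. Then (4.2) gives
$$a_3(s)=r(1-s)^2,\qquad a_2(s)=\frac{3r}{4}s(2-s)+\ln(1-s).$$
Since $(1-s)a_2'=\frac32a_3-1$, the function $a_2$ increases until $a_3=2/3$. Its value there is $(3r-2-2\ln(3r/2))/4$, which exceeds $1$ for $r>r_G$. Let $s_0$ be the first point with $a_2(s_0)=1$.

An unreversed free step of GUC is regular if $C_2>0$, so it remains to bound the number of steps with $C_2=0$. By (4.1) there is $s'>0$, independent of small $\theta$, such that $\rho_3\ge2.9$ and $\rho_2\le1/2$ up to time $s'n$. All steps are blind, so in this period $C_2$ has drift at least $h_2-1-o(1)\ge2$. Thus $C_2>0$ between times $\theta n$ and $s'n$.

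For any $s<s_0$, the function $c_2$ is bounded away from zero on $[s',s]$. By induction, Lemma 4.3 keeps $C_2$ positive on this interval too, and the number of irregular steps stays below $3\theta n$. So GUC jams when $r>r_G$, and Theorem 1.2 applies in all three cases. ∎

### 7.4. A first moment bound

**Proposition 7.2.** *Let $k,r$ be as in Theorem 1.3(2). There is $c>0$ such that for every fixed complete assignment $\varphi$ and every fixed $S$, the probability that some satisfying assignment $\sigma\supseteq S$ has*
$$\operatorname{cl}\big((\sigma\cap\varphi)\cup S\big)=\sigma\tag{7.2}$$
*is at most $e^{-cn}$ for large $n$.*

*Proof.* Put $\lambda=kr/2^k$, $A=\ln(2ek\lambda)$ and $b=\lceil n/k\rceil$.

Suppose that (7.2) holds, and list $\sigma\setminus(\varphi\cup S)$ in the order of propagation. Starting from the end, cut the list into blocks $B_0,\dots,B_{q-1}$ of size $b$ and a smaller remainder. Then $q\le k$, and the sets of variables of these pieces determine $\sigma$. There are at most $(ek)^b$ choices for each piece.

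Each literal of $B_i$ is the only true card of some clause whose other cards avoid the variables of $B_0,\dots,B_{i-1}$. These clauses are distinct. For one literal, summing the probability of this pattern over all clauses and positions gives at most
$$km\cdot\frac1{2n}\left(\frac{n-ib}{2n}\right)^{k-1}\le\lambda e^{-i(k-1)/k}.$$
The other clauses are all satisfied with probability $(1-2^{-k})^{m-qb}\le2^{qb}e^{-m/2^k}$. So the probability in question is at most
$$\sum_{q=0}^k\exp\Big(b\ln(ek)+b\sum_{i<q}\big(A-\tfrac{i(k-1)}k\big)-\frac m{2^k}\Big)\le\exp\Big(\frac nk\Big(2A+\frac{kA^2}{2(k-1)}-\lambda\Big)+O(1)\Big).$$

At $\lambda=\frac{1+\varepsilon}2\ln^2k$ we have $A\sim\ln k$ as $k\to\infty$, so the coefficient of $n$ is negative for large $k$. It remains negative for larger $\lambda$, because $A/\lambda$ and $A^2/\lambda$ are decreasing. ∎

### 7.5. Proof of Theorem 1.3

Let $\zeta$ be small and take $\xi$ from Lemma 3.1. Suppose that $y_1,\dots,y_n$ is an $e^{\xi n}$-trail for $\sigma$, and apply the lemma to its prefixes. We obtain $S\subseteq\sigma$ with $|S|\le\zeta n$ such that every implied literal satisfies
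$$y_i\in\operatorname{cl}(\{y_1,\dots,y_{i-1}\}\cup S).\tag{7.3}$$

For part 1, consider the run that first sets $S$ as in round $0$, and in each later free step gives the first unassigned variable its value in $\varphi$. We claim that it ends with $\sigma$.

Suppose that it has reached $\omega\subseteq\sigma$ before one of these later free steps, and let $y_i$ be the first literal of the trail outside $\omega$. By (7.3), $y_i$ is a decision. All variables preceding its variable are therefore assigned by $y_1,\dots,y_{i-1}$, and hence by $\omega$. So the run sets $y_i$ next, which proves the claim.

On the other hand, every free step of this run is blind and points at no card. It is thus regular for the functions $g_j$ leading to (7.1). By Lemma 4.3 and Proposition 6.1, there is $\theta>0$, independent of $S$, such that the run fails whenever it is $\theta$-typical. Claim 4.2 and (3.1) complete the proof of part 1.

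For part 2, all decisions belong to $\sigma\cap\varphi$. Induction along the trail using (7.3) gives (7.2). Now apply Proposition 7.2 and (3.1). ∎

### 7.6. Proof of Theorem 1.4

Fix $S$. We follow a path from the root of the search tree and define an assignment $\varphi_S$ along the way. Suppose that the search visits a node $\pi$ of this path and selects the variable $x$.

- If propagation from $\pi\cup S$ is contradictory, the path ends.
- If this propagation assigns $x$, the path continues to the child with that value.
- Otherwise it continues to the first child, and we record the coin as $\varphi_S(x)$.

Variables for which nothing is recorded receive fresh coins. Whether a coin is recorded, and for which variable, is determined before it is tossed, and no variable is recorded twice. Hence $\varphi_S$ is uniform and independent of $\Phi$.

Suppose that DPLL finds $\sigma$ within $e^{\xi n}$ nodes, and take $S$ from Lemma 3.1 for the final branch. As in Corollary 3.2, our path is the final branch. Each literal chosen at a node $\pi$ of this branch lies in $\varphi_S$ or in $\operatorname{cl}(\pi\cup S)$. So (7.2) holds with $\varphi=\varphi_S$. By Proposition 7.2 and (3.1), for small $\zeta$ w.h.p. this happens for no $S$. ∎

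## 8. Concluding remarks

Lemma 3.1 places no restriction on the solver. Our hypotheses serve only to show that the decisions which survive on the final trail do not lead to a solution. Some such hypothesis is necessary, since a rule that knows a solution never backtracks.

In particular, our results do not cover phase saving, pure literal elimination, or rules that choose both the variable and its value from the occurrence counts of all literals. For such rules, the remaining task is an exponential bound on the success probability of the corresponding hinted process. We have also not treated the densities $r_k$ and $r_G$ themselves, nor tried to recover the growth rates predicted in [14].
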